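\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand\gb{\mathfrak{b}}
\newcommand\bR{\mathbb{R}}
\newcommand\bL{\mathbb{L}}
\newcommand\bW{\mathbb{W}}
\newcommand\cA{\mathcal{A}}
\newcommand\cF{\mathcal{F}}
\newcommand\cL{\mathcal{L}}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[An exact growth condition for SPDEs]
{An exact growth condition for divergence form SPDEs
in $W^{1}_{2}$ spaces without weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast the first-order coefficients of a coercive
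divergence form SPDE with bounded measurable leading coefficients may
grow if the equation is to remain uniquely solvable in
$W^{1}_{2}(\bR^{d})$. The drift consists of a random time dependent
part and a steady part whose divergence is bounded from below. We give
an integral test on the growth rates of the two parts which is necessary
and sufficient in every dimension. In particular, the steady part may
grow like $|x|^{(d-1)/(d-3)}$ if $d\geq4$, exponentially if $d=3$, and
arbitrarily fast if $d\leq2$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about linear parabolic SPDEs in divergence form on
$\bR^{d}$ whose lower-order coefficients are unbounded at infinity.
Krylov \cite{Kr1} proved that such equations are uniquely solvable in the
unweighted space $W^{1}_{2}=W^{1}_{2}(\bR^{d})$ if the oscillations of
these coefficients over balls of a fixed radius are uniformly small.
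That hypothesis permits at most linear growth. We find the exact limit of
admissible growth. For steady drifts it lies far beyond linear growth
and depends on the dimension.

The effect can already be seen for the elliptic equation
\begin{equation}\label{sample}
D_{i}(a^{ij}D_{j}u)+\beta^{i}D_{i}u-(c+1)u+D_{i}f^{i}+f^{0}=0 ,
\end{equation}
where $D_{i}=\partial/\partial x^{i}$ and repeated indices are summed.
Let $a$ be bounded, measurable, and uniformly elliptic, let $\beta$ and
$c\geq0$ be locally bounded, and let $\Div\beta=0$. Then for any
$f^{j}\in\cL_{2}=\cL_{2}(\bR^{d})$ equation \eqref{sample} has exactly
one solution in $W^{1}_{2}$ in each of the following cases:
\begin{itemize}
\item $d\leq2$, with no restriction on the growth of $\beta$;
\item $d=3$ and $|\beta(x)|\leq Ne^{N|x|}$;
\item $d\geq4$ and $|\beta(x)|\leq N(1+|x|)^{(d-1)/(d-3)}$.
\end{itemize}
The statement becomes false, even for smooth $\beta$, if these bounds are
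replaced with $\exp(|x|^{1+\varepsilon})$ and
$(1+|x|)^{(d-1)/(d-3)+\varepsilon}$, respectively.

Our SPDEs contain, besides a steady drift $\beta$ of size $h(|x|)$,
random time dependent first-order terms whose total drift is of size
$m(|x|)\leq h(|x|)$. For $d\geq2$ we show that all coercive equations
with these growth rates are uniquely solvable if and only if
$$
\int_{0}^{\infty}\Big(\frac{1}{h}+\frac{H'}{mH}\Big)\,dr=\infty,
\qquad H(r)=1+\int_{0}^{r}\kappa(h(s))\,ds .
$$
Here $\kappa(h)$, given by \eqref{kappa}, is comparable to the
$W^{1}_{2}$-capacity of a ball of volume $1/h$ in $\bR^{d-1}$. For
$d=1$ the exact condition is $\int_{0}^{\infty}dr/m=\infty$. The two main
theorems of \cite{Kr1} are contained in the case $\beta=0$,
$m=h=N(1+r)$, and the additional hypothesis imposed there for existence
is not needed. The term $1/h$ in the test is the Osgood condition, which
is what radial cut-off functions give. The main contributions of the
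paper are the second term and the necessity of the test. Necessity refers
to the class of all equations with given growth rates, and not to an
individual equation.

The results of \cite{Kr1} were carried over to $W^{1}_{p}$ in \cite{Kr2}
and \cite{Kr3}, for VMO leading coefficients and still with linear
growth. We deal only with $p=2$. More recently, SPDEs with lower-order
coefficients in Morrey classes were treated in \cite{Kr4} and
\cite{GK24}. These papers concern local singularities rather than
growth. For growing coefficients in spaces with weights see \cite{GK92}.

More is known about deterministic operators with time independent
coefficients. In \cite{AMP} a minimal semigroup in $\cL_{p}$ is
constructed from a bound on the divergence of the drift alone, so the
real issue for a growing drift is uniqueness. Criteria for uniqueness, or
for $C^{\infty}_{0}$ to be a core, can be found in \cite{AMP},
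\cite{MPRS}, and \cite{So}. They concern realizations of the operators
in $\cL_{p}$, and in part allow unbounded leading coefficients, so our
results do not contain them. As far as we know, in the absence of a large
potential the available criteria do not go beyond one-sided conditions of
Osgood type. Our question also differs from that of non-explosion of the
associated diffusion (see, for instance, \cite{GT}). The planar diffusion
with drift $\beta=((x^{1})^{2},-2x^{1}x^{2})$ explodes, and yet
\eqref{sample} with this drift is uniquely solvable in $W^{1}_{2}$.

In \cite{Kr1} the cut-off functions move with the drift. Ours do not
depend on time, but they depend on the solution. We average $u^{2}$ over
$(\omega,t)$, derive a stationary inequality for the average $\rho$, and
test it with functions of $\min(\rho(x),1/H(|x|))$. The dimension $d-1$
enters through the Sobolev inequality on suitably chosen spheres. This
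device is known in local regularity theory, see Kontovourkis \cite{Ko},
Bella and Sch\"affner \cite{BS}, and Albritton and Dong \cite{AD}, who
trace it to Frehse and R\r{u}\v{z}i\v{c}ka. Cut-off functions depending
on a density whose square root is in $W^{1}_{2}$ are used in the study of
Markov uniqueness, see \cite{CF}. In the counterexamples we follow Zhikov
\cite{Zh} in detecting non-uniqueness through a failure of the energy
inequality. Drifts concentrated near a line were used to disprove local
regularity in \cite{SSSZ} and \cite{AD}.

Section \ref{setting} fixes the notation and Section \ref{main} states
the results. The stationary inequality is studied in Section
\ref{stationary}. We prove solvability in Section \ref{proofA} and
construct the counterexamples in Section \ref{proofB}. The letter $N$
stands for finite constants which may change from line to line.

\section{Setting of the problem}\label{setting}

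We work on a complete probability space $(\Omega,\cF,P)$ with a
filtration of complete $\sigma$-fields $\cF_{t}$, $t\geq0$. We are given
independent $\cF_{t}$-Wiener processes $w^{1},w^{2},\dots$ and a stopping
time $\tau$, which may be infinite. Set
$$
L_{t}u=D_{i}(a^{ij}_{t}D_{j}u+\gb^{i}_{t}u)+b^{i}_{t}D_{i}u-c_{t}u,
\qquad
\Lambda^{k}_{t}u=\sigma^{ik}_{t}D_{i}u+\nu^{k}_{t}u .
$$
For $t\leq\tau$ we study the equation
\begin{equation}\label{spde}
du_{t}=(L_{t}u_{t}+\beta^{i}D_{i}u_{t}-\lambda u_{t}
+D_{i}f^{i}_{t}+f^{0}_{t})\,dt
+(\Lambda^{k}_{t}u_{t}+g^{k}_{t})\,dw^{k}_{t}.
\end{equation}
The steady drift $\beta=\beta(x)$ is written separately because it is
subject to different assumptions. If $\beta=0$, this is the equation of
\cite{Kr1}.

By $\|\cdot\|$ and $(\cdot,\cdot)$ we mean the norm and the scalar product
in $\cL_{2}$, for real, $\bR^{d}$-valued, or $\ell_{2}$-valued functions.
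We also write $(u,v)$ for $\int uv\,dx$ whenever $uv$ is integrable. Put
$\|u\|_{1}^{2}=\|u\|^{2}+\|Du\|^{2}$. The spaces $\bL_{2}(\tau)$ and
$\bW^{1}_{2}(\tau)$ consist of the (classes of) predictable processes
with values in $\cL_{2}$ and $W^{1}_{2}$ for which
$$
\|u\|^{2}_{\bL_{2}(\tau)}=E\int_{0}^{\tau}\|u_{t}\|^{2}\,dt,\qquad
\|u\|^{2}_{\bW^{1}_{2}(\tau)}=E\int_{0}^{\tau}\|u_{t}\|_{1}^{2}\,dt,
$$
respectively, are finite. The data always satisfy
$$
f^{0},\dots,f^{d},g\in\bL_{2}(\tau),\qquad
u_{0}\in\cL_{2}(\Omega,\cF_{0},\cL_{2}).
$$

Introduce the bilinear form
$$
\cA_{t}(u,\phi)=-(a^{ij}_{t}D_{j}u+\gb^{i}_{t}u,D_{i}\phi)
+\big((b^{i}_{t}+\beta^{i})D_{i}u-(c_{t}+\lambda)u,\phi\big).
$$
The weak form of \eqref{spde} is
\begin{equation}\label{weak}
\begin{split}
(u_{t\wedge\tau},\phi)=(u_{0},\phi)
&+\int_{0}^{t\wedge\tau}\big[\cA_{s}(u_{s},\phi)+(f^{0}_{s},\phi)
-(f^{i}_{s},D_{i}\phi)\big]\,ds\\
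&+\int_{0}^{t\wedge\tau}(\Lambda^{k}_{s}u_{s}+g^{k}_{s},\phi)\,dw^{k}_{s}.
\end{split}
\end{equation}

Let $B_{r}=\{|x|<r\}$, $B_{r}(x)=x+B_{r}$, and $S_{r}=\partial B_{r}$.
Local singularities are measured by the multiplier norm
$$
[f]=\sup\{\|fv\|:\ v\in W^{1}_{2},\ \|v\|_{1}\leq1\}.
$$
As in \cite{Kr1}, let $q=d\vee2$ if $d\ne2$, and fix any $q>2$ if $d=2$.
By the embedding theorems,
$[f]\leq N\sup_{x}\|f\|_{\cL_{q}(B_{1}(x))}$.

\section{Main results}\label{main}

\begin{assumption}\label{A1}
(i) The coefficients $a,\gb,b,c,\sigma,\nu$ are real, jointly measurable
in $(\omega,t,x)$, and $\cF_{t}$-adapted for each $x$. The functions
$|a^{ij}|$, $|\sigma^{i\cdot}|_{\ell_{2}}$, and $|\nu|_{\ell_{2}}$ are
bounded by a constant $K$. The field $\beta$ is nonrandom, independent of
$t$, Borel, and locally bounded.

(ii) There are measurable adapted processes
$\bar\gb_{t},\bar b_{t},\bar c_{t}$, independent of $x$ and locally square
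integrable on $[0,\infty)$ for each $\omega$, such that for any $\omega$
and $T,R<\infty$
$$
\sup_{t\leq T}\big[I_{B_{R}}\big(|\gb_{t}-\bar\gb_{t}|
+|b_{t}-\bar b_{t}|+|c_{t}-\bar c_{t}|^{1/2}\big)\big]<\infty .
$$
\end{assumption}

Part (ii) is purely local, and it holds for all locally bounded
coefficients. Put
$C_{t}u=(\bar\gb^{i}_{t}+\bar b^{i}_{t})D_{i}u-\bar c_{t}u$. If
$u,\phi\in W^{1}_{2}$, $\phi$ vanishes outside $B_{R}$, and $t\leq T$,
then
\begin{equation}\label{formbound}
|\cA_{t}(u,\phi)-(C_{t}u,\phi)|\leq N\|u\|_{1}\|\phi\|_{1},
\end{equation}
where $N$ may depend on $\omega,T,R,\lambda$, but not on $t,u,\phi$.
Hence all integrals in \eqref{weak} exist when $u\in\bW^{1}_{2}(\tau)$ and
$\phi\in C^{\infty}_{0}$, and we can use the notion of solution from
\cite{Kr1}.

\begin{definition}
A distribution-valued process $u_{t}$, defined for finite $t\leq\tau$, is
a solution of \eqref{spde} with initial condition $u_{0}$ if
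$u\in\bW^{1}_{2}(\tau)$ and, for every $\phi\in C^{\infty}_{0}$, almost
surely \eqref{weak} holds for all $t\geq0$.
\end{definition}

Next comes the usual coercivity condition. It is imposed on test
functions only. For $v\in C^{\infty}_{0}$ set
$$
Q_{t}(v)=2(a^{ij}_{t}D_{j}v+\gb^{i}_{t}v,D_{i}v)
-2(b^{i}_{t}D_{i}v-c_{t}v,v)-\|\Lambda_{t}v\|^{2}.
$$

\begin{assumption}\label{A2}
There are constants $\delta>0$, $K_{0}\geq0$ and a jointly measurable
function $\hat c_{t}(x)\geq0$ (possibly zero) such that
$\Div\beta\geq-K_{0}$ in the sense of distributions and, for all
$\omega$, $t$, and $v\in C^{\infty}_{0}$,
\begin{equation}\label{coercive}
Q_{t}(v)\geq\delta\|Dv\|^{2}+(\hat c_{t}v,v)-K_{0}\|v\|^{2}.
\end{equation}
\end{assumption}

The standard parabolicity condition
\begin{equation}\label{parabolic}
2a^{ij}\xi^{i}\xi^{j}-|\sigma^{i\cdot}\xi^{i}|^{2}_{\ell_{2}}
\geq2\delta|\xi|^{2},\qquad\xi\in\bR^{d},
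\end{equation}
implies that
\begin{equation}\label{principal}
2(a^{ij}_{t}D_{j}v,D_{i}v)-\|\Lambda_{t}v\|^{2}
\geq\tfrac32\delta\|Dv\|^{2}-N\|v\|^{2},
\end{equation}
where $N=N(d,\delta,K)$, and $N=0$ if $\nu=0$.

The form $Q_{t}$ involves $\gb$ and $b$ only through $\gb-b$. Our growth
condition involves them only through $\gb+b$. Throughout the paper $m$
and $h$ are continuous nondecreasing functions on $[0,\infty)$ with
$$
1\leq m\leq h .
$$
When they are viewed as functions on $\bR^{d}$, their argument is $|x|$.

\begin{assumption}\label{A3}
We have $\beta(x)\cdot x\leq h(|x|)|x|$ for all $x$, and
$$
K_{1}:=\sup_{\omega,t}
\big[\big(|\gb_{t}+b_{t}-\bar\gb_{t}-\bar b_{t}|-m\big)_{+}\big]<\infty .
$$
\end{assumption}

For $d\geq2$ and $y\geq1$ define
\begin{equation}\label{kappa}
\kappa(y)=\begin{cases}1,&d=2,\\ 1/\ln(ey),&d=3,\\
y^{-(d-3)/(d-1)},&d\geq4,\end{cases}
\qquad H(r)=1+\int_{0}^{r}\kappa(h(s))\,ds .
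\end{equation}
Note that $1/y\leq\kappa(y)\leq1$. Our test is
\begin{equation}\label{test}
\int_{0}^{\infty}\Big(\frac{1}{h}+\frac{H'}{mH}\Big)\,dr=\infty
\quad\text{if }d\geq2,\qquad
\int_{0}^{\infty}\frac{dr}{m}=\infty\quad\text{if }d=1 .
\end{equation}

\begin{theorem}\label{thmA}
Let Assumptions \ref{A1}--\ref{A3} and condition \eqref{test} hold, and
let $\lambda\geq\lambda_{0}:=2K_{0}+1$. Then \eqref{spde} has a unique
solution with initial condition $u_{0}$, and
\begin{equation}\label{estimate}
\begin{split}
E\sup_{t\geq0}\|u_{t\wedge\tau}\|^{2}
&+\|u\sqrt{\lambda+\hat c}\|^{2}_{\bL_{2}(\tau)}
+\|Du\|^{2}_{\bL_{2}(\tau)}\\
\leq N\Big(\sum_{i=1}^{d}&\|f^{i}\|^{2}_{\bL_{2}(\tau)}
+\|g\|^{2}_{\bL_{2}(\tau)}
+\lambda^{-1}\|f^{0}\|^{2}_{\bL_{2}(\tau)}+E\|u_{0}\|^{2}\Big),
\end{split}
\end{equation}
where $N=N(d,\delta,K)$.
\end{theorem}

The second theorem says that \eqref{test} cannot be weakened, whatever
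the leading coefficients and the noise are.

\begin{theorem}\label{thmB}
Suppose that \eqref{test} fails. Then there exist nonrandom, time
independent, infinitely differentiable vector fields $\beta$ and $\gb=b$
with
$$
\Div\beta=0,\qquad|\beta|\leq h,\qquad|\gb|+|b|\leq m,
$$
which have the following property. Let $c=0$ and let $a,\sigma,\nu$ be
any coefficients satisfying Assumption \ref{A1}\,(i) and
\eqref{parabolic}. Then Assumptions \ref{A1}--\ref{A3} hold, but, for
every $\lambda\geq\lambda_{0}$ and $T\in(0,\infty)$, equation
\eqref{spde} with $\tau=T$ and zero data has a nonzero solution.
If $d\geq3$ and $H(\infty)<\infty$, one can take $\gb=b=0$.
\end{theorem}

\begin{remark}
Let $d\geq2$. Here are three particular cases of \eqref{test}.

(a) If $m=h$, the test reads $\int^{\infty}dr/h=\infty$.

(b) If $m$ is bounded, it reads $\int^{\infty}\kappa(h)\,dr=\infty$.
This gives the growth rates listed in the Introduction.

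(c) Let $h=N(1+r)^{\alpha}$, where $\alpha>1$ and $\alpha(d-3)<d-1$.
Then the test reads $\int^{\infty}dr/(rm)=\infty$. Thus $m$ may grow like
$\ln r$, but not like $(\ln r)^{1+\varepsilon}$. If $d\geq4$ and
$\alpha=(d-1)/(d-3)$, the same is true with $\ln\ln r$ in place of
$\ln r$.
\end{remark}

The next statement recovers Theorems 3.1 and 3.2 of \cite{Kr1}, without
the local boundedness in time required in Assumption 3.3 there. (We use
the numbering of the arXiv version.)

\begin{corollary}\label{corK}
There is $\gamma=\gamma(d,q,\delta)\in(0,1]$ with the following property.
Let Assumption \ref{A1}\,(i) and \eqref{parabolic} hold, $\beta=0$, and
$c\geq0$. Suppose that for some $\rho_{0}\in(0,1]$, for $p=\gb,b,c$, and
for all $\omega$ and $x$, the function $\int_{B_{1}(x)}|p_{t}|\,dy$ is
locally square integrable on $[0,\infty)$ and
$$
\rho_{0}^{-d}\int_{B_{\rho_{0}}(x)}\int_{B_{\rho_{0}}(x)}
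|p_{t}(y)-p_{t}(z)|^{q}\,dydz\leq\gamma,\qquad t\geq0 .
$$
Then Theorem \ref{thmA} applies with $\hat c=c$ and
$\lambda_{0}=\lambda_{0}(d,q,\delta,K,\rho_{0})$.
\end{corollary}

\begin{corollary}\label{corE}
Under the hypotheses of Theorem \ref{thmA}, suppose that $\sigma=\nu=0$
and that all coefficients are nonrandom and independent of $t$. Then, for
any $f^{j}\in\cL_{2}$, the equation
\begin{equation}\label{elliptic}
Lu+\beta^{i}D_{i}u-\lambda u+D_{i}f^{i}+f^{0}=0
\end{equation}
has a unique solution $u\in W^{1}_{2}$.
\end{corollary}

Condition \eqref{test} is exact for \eqref{elliptic} as well (Remark
\ref{remE}). The requirement that $\beta$ be independent of time cannot
be dropped from Theorem \ref{thmA} (Remark \ref{remT}).

\section{A stationary inequality}\label{stationary}

We begin with the fact which is responsible for the function $\kappa$.

\begin{lemma}\label{sphere}
Let $d\geq2$. There is $\varepsilon_{0}=\varepsilon_{0}(d)>0$ such that,
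for $r,y\geq1$,
$$
\|f\|^{2}_{W^{1}_{2}(S_{r})}\leq\varepsilon_{0}\kappa(y)
\quad\Longrightarrow\quad
\int_{S_{r}}(f^{2}-1)_{+}\,dS\leq1/y .
$$
\end{lemma}

\begin{proof}
Cover $S_{r}$ by caps of radius $1/2$ with bounded overlap and use a
partition of unity. This shows that the embedding inequalities for
$W^{1}_{2}(\bR^{d-1})$ used below hold on $S_{r}$ with $N$ independent of
$r\geq1$.

If $d=2$, then $\sup f^{2}\leq N\varepsilon_{0}\leq1$ for small
$\varepsilon_{0}$. In the other cases we use that
$(f^{2}-1)_{+}\leq|f|^{p}$ for $p\geq2$. If $d\geq4$, take
$p=2(d-1)/(d-3)$. Then
$$
\int_{S_{r}}|f|^{p}\,dS\leq(N\varepsilon_{0}\kappa(y))^{p/2}
=(N\varepsilon_{0})^{p/2}y^{-1}.
$$
If $d=3$, we have
$\|f\|^{2}_{\cL_{p}(S_{r})}\leq Np\|f\|^{2}_{W^{1}_{2}(S_{r})}$ for all
$p\geq2$, with $N$ independent of $p$. Taking $p=2\ln(ey)$ we get
$\int_{S_{r}}|f|^{p}\,dS\leq(2N\varepsilon_{0})^{\ln(ey)}$. This is less
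than $1/y$ if $2N\varepsilon_{0}\leq1/e$.
\end{proof}

The following lemma is the core of the uniqueness proof. Integrals
without a specified domain are taken over $\bR^{d}$.

\begin{lemma}\label{key}
Let $\beta$ be locally bounded, $\Div\beta\geq-K_{0}$, and
$\beta\cdot x\leq h|x|$. Let $\psi\in W^{1}_{2}$ and $\rho=\psi^{2}$.
Suppose that, for a constant $N_{0}\geq0$ and all nonnegative
$\zeta\in C^{\infty}_{0}$,
\begin{equation}\label{cacc}
(K_{0}+1)\int\zeta^{2}\rho\leq N_{0}\int\rho|D\zeta|^{2}
+2\int m\rho\zeta|D\zeta|+\int\zeta^{2}\beta\cdot D\rho .
\end{equation}
If \eqref{test} holds, then $\rho=0$.
\end{lemma}

\begin{proof}
Note that $\rho\in W^{1}_{1}$. By mollification, \eqref{cacc} extends to
nonnegative Lipschitz $\zeta$ with compact support. In the same way,
\begin{equation}\label{div}
\int\beta\cdot DG\leq K_{0}\int G
\end{equation}
for all nonnegative $G\in W^{1}_{1}$ with compact support.

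\smallskip
\emph{Step 1. The last term in \eqref{cacc}.}
Let $Y:[0,\infty)\to[0,1]$ be nondecreasing and Lipschitz. Let
$\theta\geq0$ be locally Lipschitz on $\bR^{d}$ (if $d=1$, local absolute
continuity suffices), and let $Y(\theta)$ have compact support. We claim
that, for $\zeta=Y(\rho\wedge\theta)$,
\begin{equation}\label{renorm}
\int\zeta^{2}\beta\cdot D\rho\leq K_{0}\int\zeta^{2}\rho
-\int(\rho-\theta)_{+}\,\beta\cdot D\big(Y^{2}(\theta)\big).
\end{equation}
Indeed, put
$$
G=\int_{0}^{\rho}Y^{2}(t\wedge\theta)\,dt
=\int_{0}^{\rho\wedge\theta}Y^{2}(t)\,dt+(\rho-\theta)_{+}Y^{2}(\theta).
$$
Then $G\in W^{1}_{1}$ has compact support, $0\leq G\leq\zeta^{2}\rho$,
and
$$
DG=\zeta^{2}D\rho+(\rho-\theta)_{+}D\big(Y^{2}(\theta)\big).
$$
So \eqref{renorm} follows from \eqref{div}.

\smallskip
\emph{Step 2. The case $\int_{0}^{\infty}dr/h=\infty$.}
Take $\zeta=(1-n^{-1}\int_{0}^{|x|}dr/h)_{+}$. This function has compact
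support, and $|D\zeta|\leq1/(nh)\leq1/(nm)$ and
$-\beta\cdot D\zeta^{2}\leq2/n$. By \eqref{div} with $G=\zeta^{2}\rho$,
the last term in \eqref{cacc} is at most
$K_{0}\int\zeta^{2}\rho+2n^{-1}\int\rho$. Hence
$\int\zeta^{2}\rho\leq Nn^{-1}\int\rho$, and we let $n\to\infty$.

\smallskip
\emph{Step 3. The case $d\geq2$, $\int_{0}^{\infty}H'/(mH)\,dr=\infty$.}
Set
$$
W(r)=\int_{S_{r}}(\psi^{2}+|D\psi|^{2})\,dS .
$$
Let $\Gamma$ be the set of $r\geq1$ for which the restriction of $\psi$ to
$S_{r}$ is in $W^{1}_{2}(S_{r})$ with squared norm at most $W(r)$ (this is
true for almost all $r$) and
$$
H(r)W(r)\leq\varepsilon_{0}H'(r).
$$
Lemma \ref{sphere} with $f=\sqrt{H(r)}\,\psi$ and $y=h(r)$ gives
\begin{equation}\label{flux}
h(r)\int_{S_{r}}\big(\rho-1/H(r)\big)_{+}\,dS\leq1/H(r),
\qquad r\in\Gamma .
\end{equation}
The integral of $H'/H$ over $[0,\infty)\setminus\Gamma$ is at most
$1+\varepsilon_{0}^{-1}\|\psi\|_{1}^{2}$. Therefore the function
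$$
s(r)=\int_{0}^{r}I_{\Gamma}\frac{H'}{H}\,dt
$$
satisfies
$$
0\leq s\leq\ln H,\qquad0\leq s'\leq1,\qquad
\int_{0}^{\infty}\frac{s'}{m}\,dr=\infty,\qquad s(\infty)=\infty .
$$

For $l\geq0$ define
$$
r^{*}(l)=\inf\{r:s(r)>l\},\qquad
\Theta(l)=\int_{0}^{l}\frac{dt}{m(r^{*}(t))} .
$$
By a change of variables, $\Theta(\infty)=\int_{0}^{\infty}s'/m\,dr=\infty$.
If $l\geq s(r)$, then $r^{*}(l)\geq r$. Hence
\begin{equation}\label{lip}
\Theta\text{ is Lipschitz with constant }1/m(r)
\text{ on }[s(r),\infty).
\end{equation}
Fix an integer $n\geq1$ and set
$$
\theta(x)=e^{-s(|x|)},\qquad
Y(t)=\big(1-n^{-1}\Theta(-\ln t)\big)_{+}\quad(0<t\leq1),
$$
with $Y(0)=0$ and $Y(t)=1$ for $t>1$. The function $Y$ is nondecreasing
and Lipschitz, and it vanishes near zero. In particular, $Y(\theta)$
vanishes outside some ball $B$.

We want to use $\zeta=Y(\rho\wedge\theta)$ in \eqref{cacc}. Since this
function need not be Lipschitz, we mollify. Let $f^{(\varepsilon)}$
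denote the convolution of $f$ with a standard mollifier
$\eta_{\varepsilon}$ supported in $B_{\varepsilon}$. The function
$\zeta_{\varepsilon}=Y(\rho^{(\varepsilon)}\wedge\theta)$ is Lipschitz and
vanishes outside $B$. Apply \eqref{cacc} to
$\zeta_{\varepsilon}(\cdot+y)$ and integrate against
$\eta_{\varepsilon}(y)\,dy$. As $\zeta_{\varepsilon}\leq1$, we obtain
\begin{equation}\label{mollified}
\begin{split}
(K_{0}+1)\int\zeta_{\varepsilon}^{2}\rho^{(\varepsilon)}
\leq{}&N_{0}\int\rho^{(\varepsilon)}|D\zeta_{\varepsilon}|^{2}
+2\int(m\rho)^{(\varepsilon)}|D\zeta_{\varepsilon}|\\
&+\int\zeta_{\varepsilon}^{2}(\beta\cdot D\rho)^{(\varepsilon)} .
\end{split}
\end{equation}
The function $\zeta_{\varepsilon}$ vanishes near the zeros of
$\rho^{(\varepsilon)}$. Elsewhere
$-\ln(\rho^{(\varepsilon)}\wedge\theta)\geq s(|x|)$, so \eqref{lip} and
the continuity of $m$ imply that almost everywhere
$$
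|D\zeta_{\varepsilon}|\leq\frac{1}{nm}
\Big(1+\frac{|D\rho^{(\varepsilon)}|}{\rho^{(\varepsilon)}}\Big).
$$
By the Cauchy--Schwarz inequality,
$|D\rho^{(\varepsilon)}|^{2}\leq
4\rho^{(\varepsilon)}(|D\psi|^{2})^{(\varepsilon)}$. Also,
$(m\rho)^{(\varepsilon)}\leq2m\rho^{(\varepsilon)}$ in $B$ if
$\varepsilon$ is small enough. For such $\varepsilon$ the first two terms
on the right in \eqref{mollified} add up to at most
$8(N_{0}+1)n^{-1}\|\psi\|_{1}^{2}$.

As $\varepsilon\downarrow0$, we have $\zeta_{\varepsilon}\to\zeta$
boundedly and almost everywhere, while $\rho^{(\varepsilon)}\to\rho$ and
$(\beta\cdot D\rho)^{(\varepsilon)}\to\beta\cdot D\rho$ in $\cL_{1}(B)$.
Passing to the limit and using \eqref{renorm} we find
$$
\int\zeta^{2}\rho\leq8(N_{0}+1)n^{-1}\|\psi\|_{1}^{2}
-\int(\rho-\theta)_{+}\,\beta\cdot D\big(Y^{2}(\theta)\big).
$$
Here $Y^{2}(\theta)$ is a nonincreasing function of $r=|x|$, whose
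derivative is at most $2s'(r)/n$ in absolute value. Moreover,
$\theta\geq1/H$, and $s'=0$ almost everywhere outside $\Gamma$. By
\eqref{flux}, the last term, taken with its sign, is at most
$$
\frac2n\int_{\Gamma}s'(r)h(r)\int_{S_{r}}\big(\rho-1/H(r)\big)_{+}\,dS\,dr
\leq\frac2n\int_{0}^{\infty}\frac{H'}{H^{2}}\,dr\leq\frac2n .
$$
Thus $\int\zeta^{2}\rho\to0$ as $n\to\infty$. Since $\zeta\uparrow1$ on
$\{\rho>0\}$, we get $\rho=0$.

\smallskip
\emph{Step 4. The case $d=1$.}
Now $\rho$ is bounded and continuous, so \eqref{cacc} extends to
nonnegative $\zeta\in W^{1}_{2}$ with compact support. Suppose that
$\rho(x_{0})>0$, and let $\theta(x)$ be the minimum of $\rho$ over the
segment with endpoints $x_{0}$ and $x$. Then $\theta\leq\rho$, the
function $\theta$ is absolutely continuous and monotone on each side of
$x_{0}$, $|\theta'|\leq|\rho'|$, and $\theta'=0$ on $\{\rho>\theta\}$.

Since $\rho$ is integrable and $\int_{0}^{\infty}dr/m=\infty$, there are
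$r_{n}\to\infty$, $r_{n}>|x_{0}|$, and
$\varepsilon_{n}>\rho(r_{n})+\rho(-r_{n})$ such that
$\varepsilon_{n}m(r_{n})\to0$. Take
$Y(t)=1\wedge(t/\varepsilon_{n}-1)_{+}$ and $\zeta=Y(\theta)$. This
function vanishes outside $[-r_{n},r_{n}]$ and has total variation at most
$2$. Almost everywhere on $\{\zeta'\ne0\}$ we have
$\varepsilon_{n}\leq\rho=\theta\leq2\varepsilon_{n}$. The last integral in
\eqref{renorm} is zero, so \eqref{cacc} gives
$$
\int\zeta^{2}\rho\leq
16N_{0}\int_{\{0<\rho\leq2\varepsilon_{n}\}}|\psi'|^{2}
+8\varepsilon_{n}m(r_{n})\to0 .
$$
This is impossible, because $\zeta=1$ in a fixed neighborhood of $x_{0}$
for all large $n$.
\end{proof}

\section{Proof of Theorem \ref{thmA}}\label{proofA}

We use the following form of It\^o's formula, taken from Theorem 3.1 and
Remark 3.1 of \cite{GK24} (for $C=0$ it is classical, see \cite{KR}). Let
$v$, $A$, $C$, $G$ be measurable adapted processes with values in
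$W^{1}_{2}$, in its dual $W^{-1}_{2}$, in $\cL_{2}$, and in
$\cL_{2}(\bR^{d},\ell_{2})$, respectively. Suppose that, for each finite
$T$,
$$
\int_{0}^{\tau\wedge T}\big(\|v_{t}\|_{1}^{2}+\|A_{t}\|^{2}_{W^{-1}_{2}}
+\|C_{t}\|+\|G_{t}\|^{2}\big)\,dt<\infty\quad\text{(a.s.)},
$$
and that $v_{0}=0$ and $dv_{t}=(A_{t}+C_{t})\,dt+G^{k}_{t}\,dw^{k}_{t}$ in
the weak sense for $t\leq\tau$. Then $v$ has a continuous
$\cL_{2}$-valued version, for which
\begin{equation}\label{ito}
d\|v_{t}\|^{2}=\big(2\langle A_{t},v_{t}\rangle+2(C_{t},v_{t})
+\|G_{t}\|^{2}\big)\,dt+2(v_{t},G^{k}_{t})\,dw^{k}_{t}.
\end{equation}

\begin{lemma}\label{unique}
Under the hypotheses of Theorem \ref{thmA}, a solution $u$ of
\eqref{spde} with zero data is zero.
\end{lemma}

\begin{proof}
Take a nonnegative $\zeta\in C^{\infty}_{0}$ and put $v_{t}=\zeta u_{t}$
and $y_{t}=u_{t}D\zeta$. Write \eqref{weak} with $\zeta\phi$ in place of
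$\phi$. By \eqref{formbound}, formula \eqref{ito} applies to $v$, with
$\zeta C_{t}u_{t}$ as the $\cL_{2}$-valued term and
$G_{t}=\zeta\Lambda_{t}u_{t}$. Thus
$d\|v_{t}\|^{2}=I_{t}\,dt+dM_{t}$, where $M$ is a continuous local
martingale and
$$
I_{t}=2\cA_{t}(u_{t},\zeta^{2}u_{t})+\|\zeta\Lambda_{t}u_{t}\|^{2}.
$$
We drop the subscript $t$ and use the identities
$$
\zeta Du=Dv-y,\qquad D(\zeta^{2}u)=\zeta(Dv+y),\qquad
\zeta\Lambda^{k}u=\Lambda^{k}v-\sigma^{ik}y^{i}.
$$
They yield
$$
I=-Q(v)-2\lambda\|v\|^{2}+(\zeta^{2},\beta\cdot Du^{2})
-2\big((\gb^{i}+b^{i})v,y^{i}\big)+J .
$$
The remainder $J$ involves only the bounded coefficients $a,\sigma,\nu$,
and $|J|\leq N(\|v\|_{1}+\|y\|)\|y\|$. By \eqref{formbound}, inequality
\eqref{coercive} with $\hat c$ dropped extends to compactly supported
functions in $W^{1}_{2}$, so it applies to $v$. By Assumption \ref{A3},
$$
\big|\big((\gb^{i}+b^{i})v,y^{i}\big)\big|\leq(m|v|,|y|)
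+K_{1}\|v\|_{1}\|y\|+|\bar\gb+\bar b|\,\|v\|\,\|y\| .
$$
Since $2\lambda-K_{0}-1\geq K_{0}+1$, Young's inequality now gives
$I_{t}\leq|\bar\gb_{t}+\bar b_{t}|^{2}\|v_{t}\|^{2}+Z_{t}$, where
$$
Z_{t}=-(K_{0}+1)\|v_{t}\|^{2}+N_{0}\|y_{t}\|^{2}+2(m|v_{t}|,|y_{t}|)
+(\zeta^{2},\beta\cdot Du_{t}^{2})
$$
and $N_{0}=N_{0}(d,\delta,K,K_{1})$.

Let $\pi_{t}=\exp(-\int_{0}^{t}|\bar\gb_{s}+\bar b_{s}|^{2}\,ds)$, so that
$0<\pi_{t}\leq1$. Then
$$
d(\pi_{t}\|v_{t}\|^{2})\leq\pi_{t}Z_{t}\,dt+\pi_{t}\,dM_{t}.
$$
Also $E\int_{0}^{\tau}|Z_{t}|\,dt<\infty$, because $u\in\bW^{1}_{2}(\tau)$
and $m$ and $\beta$ are bounded on the support of $\zeta$. By localization
and dominated convergence, $E\int_{0}^{\tau}\pi_{t}Z_{t}\,dt\geq0$. This
is exactly \eqref{cacc} for
$$
\rho=E\int_{0}^{\tau}\pi_{t}u_{t}^{2}\,dt\in W^{1}_{1}.
$$
Finally, $|D\rho|^{2}\leq4\rho\,E\int_{0}^{\tau}|Du_{t}|^{2}\,dt$, whence
$\sqrt\rho\in W^{1}_{2}$. By Lemma \ref{key}, $\rho=0$. So $u=0$ almost
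everywhere, and then \eqref{weak} shows that almost surely
$u_{t\wedge\tau}=0$ for all $t$.
\end{proof}

Existence requires no growth conditions. For $v\in C^{\infty}_{0}$ set
$$
Q^{\lambda}_{t}(v)=-2\cA_{t}(v,v)-\|\Lambda_{t}v\|^{2}
=Q_{t}(v)-2(\beta\cdot Dv,v)+2\lambda\|v\|^{2},
$$
and for $v\in W^{1}_{2}$ set
$$
\Phi_{t}(v)=2(f^{0}_{t},v)-2(f^{i}_{t},D_{i}v)+2(\Lambda_{t}v,g_{t})
+\|g_{t}\|^{2}.
$$

\begin{lemma}\label{exist}
Let Assumptions \ref{A1} and \ref{A2} hold and $\lambda\geq\lambda_{0}$.
Then \eqref{spde} has a solution $u$ with initial condition $u_{0}$ which
satisfies \eqref{estimate}. It is a weak limit in $\bW^{1}_{2}(\tau)$ of
$C^{\infty}_{0}$-valued processes $u^{n}$ such that
\begin{equation}\label{energy}
E\int_{0}^{\tau}Q^{\lambda}_{t}(u^{n}_{t})\,dt\leq E\|u_{0}\|^{2}
+E\int_{0}^{\tau}\Phi_{t}(u^{n}_{t})\,dt .
\end{equation}
\end{lemma}

\begin{proof}
Choose an orthonormal basis $e_{1},e_{2},\dots$ of $\cL_{2}$ in
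$C^{\infty}_{0}$ such that each $\phi\in C^{\infty}_{0}$ is the limit in
$W^{1}_{2}$ of finite linear combinations of the $e_{j}$ supported in a
fixed ball. Define $u^{n}_{t}$ in the span of $e_{1},\dots,e_{n}$ by
requiring \eqref{weak} for $\phi=e_{1},\dots,e_{n}$. This is a linear
system of It\^o equations, with bounded diffusion matrices and, by
\eqref{formbound}, a drift matrix which is locally integrable in $t$.
It therefore has a unique solution. By It\^o's formula and Bessel's
inequality,
\begin{equation}\label{galerkin}
\|u^{n}_{t\wedge\tau}\|^{2}
+\int_{0}^{t\wedge\tau}Q^{\lambda}_{s}(u^{n}_{s})\,ds
\leq\|u_{0}\|^{2}+\int_{0}^{t\wedge\tau}\Phi_{s}(u^{n}_{s})\,ds+M^{n}_{t},
\end{equation}
where $M^{n}$ is a continuous local martingale with
$d\langle M^{n}\rangle_{t}\leq
4\|u^{n}_{t}\|^{2}\|\Lambda_{t}u^{n}_{t}+g_{t}\|^{2}\,dt$.

Since $\lambda\geq2K_{0}+1$, Assumption \ref{A2} gives, for
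$v\in C^{\infty}_{0}$,
\begin{equation}\label{bounds}
\begin{gathered}
Q^{\lambda}_{t}(v)\geq\delta\|Dv\|^{2}+\|v\sqrt{\lambda+\hat c_{t}}\|^{2},\\
\Phi_{t}(v)\leq\tfrac12Q^{\lambda}_{t}(v)
+N\Big(\sum_{i=1}^{d}\|f^{i}_{t}\|^{2}+\|g_{t}\|^{2}
+\lambda^{-1}\|f^{0}_{t}\|^{2}\Big),
\end{gathered}
\end{equation}
with $N=N(d,\delta,K)$. Stop $M^{n}$, take expectations in
\eqref{galerkin}, and use monotone convergence. This bounds the second and
third terms in \eqref{estimate} for $u^{n}$, and then gives
\eqref{energy}. The Davis inequality bounds the first term. Thus each
$u^{n}$ satisfies \eqref{estimate}.

Along a subsequence, $u^{n}\to u$ weakly in $\bW^{1}_{2}(\tau)$. By
Mazur's theorem there are convex combinations $v^{n}$ of the $u^{l}$,
$l\geq n$, which converge to $u$ strongly. By convexity $v^{n}$ satisfies
\eqref{estimate}, and by linearity it satisfies \eqref{weak} for
$\phi=e_{1},\dots,e_{n}$. After passing to a subsequence we may assume
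that, almost surely, $\int_{0}^{\tau}\|v^{n}_{t}-u_{t}\|_{1}^{2}\,dt\to0$
and the stochastic integrals in \eqref{weak} converge uniformly in $t$ for
every $\phi=e_{j}$.

Denote by $y^{j}_{t}$ the right-hand side of \eqref{weak} computed for $u$
and $\phi=e_{j}$. Using \eqref{formbound} for each $\omega$ separately, we
see that almost surely $(v^{n}_{t\wedge\tau},e_{j})\to y^{j}_{t}$ for all
$t$ and $j$. By Fatou's lemma,
$$
E\sup_{t}\sum_{j}(y^{j}_{t})^{2}\leq
\liminf_{n\to\infty}E\sup_{t}\|v^{n}_{t\wedge\tau}\|^{2}.
$$
Hence $\sum_{j}y^{j}_{t}e_{j}$ is an $\cL_{2}$-valued process. It
coincides with $u_{t}$ for almost all $(\omega,t)$, $t\leq\tau$, and we
take it as our version of $u$. This version satisfies \eqref{weak} for
all $\phi=e_{j}$. By \eqref{formbound} and the choice of the basis it
does so for all $\phi\in C^{\infty}_{0}$. Estimate \eqref{estimate}
follows from Fatou's lemma.
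\end{proof}

By linearity, Lemmas \ref{unique} and \ref{exist} prove Theorem
\ref{thmA}.

\begin{proof}[Proof of Corollary \ref{corK}]
Take a nonnegative $\xi\in C^{\infty}_{0}(B_{\rho_{0}/2})$ with unit
integral and $\xi+\rho_{0}|D\xi|\leq N\rho_{0}^{-d}$. For $p=\gb,b,c$ put
$\tilde p_{t}=p_{t}*\xi$ and $\bar p_{t}=\tilde p_{t}(0)$. The processes
$\bar p_{t}$ are locally square integrable. Since
$$
D\tilde p_{t}(x)=\iint(p_{t}(y)-p_{t}(z))D\xi(x-y)\xi(x-z)\,dydz,
$$
we have $|D\tilde p_{t}|\leq N^{*}=N^{*}(d,q,\rho_{0})$, and we may take
$N^{*}\geq1$. By Jensen's inequality, the $\cL_{q}$-norm of
$p_{t}-\tilde p_{t}$ over any ball of radius $\rho_{0}/2$ is at most
$N\gamma^{1/q}$. Apply the H\"older and Sobolev inequalities in such balls
and sum over a covering with bounded overlap. As $q\geq d$ and
$\rho_{0}\leq1$, this gives
$$
\|(p_{t}-\tilde p_{t})v\|\leq
N(d,q)\gamma^{1/q}\big(\|Dv\|+\rho_{0}^{-1}\|v\|\big).
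$$
Assumptions \ref{A1} and \ref{A3} follow, with $m=h=2N^{*}(1+r)$, and
\eqref{test} holds. Integrating by parts in the term with
$\tilde\gb-\tilde b$, we also get
$$
2\big|\big((\gb^{i}_{t}-b^{i}_{t})v,D_{i}v\big)\big|\leq
N(d,q)\gamma^{1/q}\|Dv\|^{2}+N(d,q,\rho_{0})\|v\|^{2}.
$$
If $N(d,q)\gamma^{1/q}\leq\delta/2$, this and \eqref{principal} give
\eqref{coercive} with $\hat c=c$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corE}]
By \eqref{bounds}, there is a unique $u^{n}$ in the span of
$e_{1},\dots,e_{n}$ with
$\cA(u^{n},e_{j})+(f^{0},e_{j})-(f^{i},D_{i}e_{j})=0$ for $j\leq n$.
It satisfies $Q^{\lambda}(u^{n})=\Phi(u^{n})$, where $g=0$. So the
sequence $u^{n}$ is bounded in $W^{1}_{2}$, and any weak limit point
solves \eqref{elliptic}. If $u$ solves the homogeneous equation, then
$u_{t}\equiv u$ solves \eqref{spde} with $\tau=T$ and zero free terms. By
\eqref{estimate}, $T\|u\|^{2}\leq N\|u\|^{2}$ for all $T$. Hence $u=0$.
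\end{proof}

\section{Proof of Theorem \ref{thmB}}\label{proofB}

For $d\geq2$ the drift will be a jet along a coordinate axis, with radius
$R$ and flux $\Psi$. The jet alternates between two regimes. In the first
one it has radius $1$ and takes in flux from the side as fast as $m$
permits. In the second one its flux is constant and it is as thin as $h$
permits. The next lemma provides the schedule. For $j=0,1,\dots$ we write
$m_{j},h_{j},H_{j}$ for the values of $m,h,H$ at $j$.

\begin{lemma}\label{schedule}
Let $d\geq2$ and suppose that \eqref{test} fails. Then there are numbers
$\Psi_{j}\geq1$ and $R_{j}\in(0,1]$, with $\Psi_{0}=1$, such that
\begin{equation}\label{constraints}
\Psi_{j+1}\leq h_{j}R_{j}^{d-1},\qquad
0\leq\Psi_{j+1}-\Psi_{j}\leq\Psi_{j}\wedge(m_{j}R_{j}^{d-2}),
\end{equation}
\begin{equation}\label{cost}
\sum_{j}\Psi_{j}^{-1}\kappa(R_{j}^{1-d})<\infty .
\end{equation}
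If $H(\infty)<\infty$, one can take $\Psi_{j}\equiv1$.
\end{lemma}

\begin{proof}
For the last assertion take $R_{j}^{1-d}=h_{j}$. In the general case the
failure of \eqref{test} and monotonicity give
\begin{equation}\label{sums}
\sum_{j}\frac{1}{h_{j}}<\infty,\qquad
\sum_{j\geq1}\frac{1}{m_{j}}\ln\frac{H_{j}}{H_{j-1}}<\infty,\qquad
\sum_{j\geq1}\frac{\kappa(h_{j})}{H_{j}^{2}}
\leq\int_{0}^{\infty}\frac{H'}{H^{2}}\,dr\leq1 .
\end{equation}
Put $T_{j}=h_{j}\wedge H_{j}^{2d}$. Given $\Psi_{j}$, call $j$ \emph{wide}
if $2\Psi_{j}\leq T_{j}$ and \emph{thin} otherwise, and set
$$
\begin{array}{lll}
\Psi_{j+1}=\Psi_{j}+\Psi_{j}\wedge m_{j},&R_{j}=1&\text{if $j$ is wide},\\[2pt]
\Psi_{j+1}=\Psi_{j},&R_{j}^{d-1}=\Psi_{j}/h_{j}&\text{if $j$ is thin}.
\end{array}
$$
By induction $\Psi_{j+1}\leq T_{j}$. This implies $R_{j}\leq1$ and
\eqref{constraints}. It remains to prove \eqref{cost}.

A wide $j$ contributes $1/\Psi_{j}$ to \eqref{cost}. If
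$m_{j}\geq\Psi_{j}$, then $\Psi_{j+1}=2\Psi_{j}$, so all such $j$ together
contribute at most $2$. For the other wide $j$,
$$
\frac{1}{\Psi_{j}}=\frac{1}{m_{j}}\Big(\frac{\Psi_{j+1}}{\Psi_{j}}-1\Big)
\leq\frac{2}{m_{j}}\ln\frac{\Psi_{j+1}}{\Psi_{j}} .
$$
We have $\ln\Psi_{l+1}\leq2d\ln H_{l}$ for all $l$, and $1/m_{j}$ is
nonincreasing. Summation by parts therefore gives
$$
\sum_{j\geq0}\frac{1}{m_{j}}\ln\frac{\Psi_{j+1}}{\Psi_{j}}
\leq2d\sum_{j\geq1}\frac{1}{m_{j}}\ln\frac{H_{j}}{H_{j-1}}<\infty .
$$

A thin $j$ contributes $\Psi_{j}^{-1}\kappa(h_{j}/\Psi_{j})$, and
$2\Psi_{j}>T_{j}$. If $T_{j}=h_{j}$, the contribution is at most
$2/h_{j}$. If $T_{j}=H_{j}^{2d}$, we use the inequality
$$
\kappa(y/t)\leq Nt^{1-1/d}\kappa(y),\qquad1\leq t\leq y .
$$
It is immediate for $d\ne3$, and for $d=3$ it follows from
$\ln(ey)\leq(1+\ln t)\ln(ey/t)$. It shows that the contribution is at most
$N\Psi_{j}^{-1/d}\kappa(h_{j})\leq NH_{j}^{-2}\kappa(h_{j})$. Now
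\eqref{sums} gives \eqref{cost}.
\end{proof}

\begin{lemma}\label{jet}
Suppose that \eqref{test} fails. Then there are smooth vector fields
$\beta,b$ and a locally Lipschitz function $\psi\in W^{1}_{2}$ such that
$\Div\beta=0$, $|\beta|\leq h$, $2|b|\leq m$, and
$$
S\psi:=D_{i}(b^{i}\psi)+(b^{i}+\beta^{i})D_{i}\psi\in C^{\infty}_{0},
\qquad(S\psi,\psi)>0 .
$$
If $d\geq3$ and $H(\infty)<\infty$, one can take $b=0$.
\end{lemma}

\begin{proof}
Let $\vartheta$ be a smooth function on $\bR$ which equals $0$ on
$(-\infty,-1]$ and $1$ on $[0,\infty)$. In Steps 1--3 we assume that
$d\geq2$ and write $x=(z,y)\in\bR\times\bR^{d-1}$.

\smallskip
\emph{Step 1. The fields.}
Interpolate the sequences from Lemma \ref{schedule} by smooth functions
$\Psi(z)$ and $R(z)$ as follows. For $z\leq0$ let $\Psi=1$ and $R=R_{0}$.
On $[2j,2j+1]$ let $R=R_{j}$, while $\Psi$ goes from $\Psi_{j}$ to
$\Psi_{j+1}$ with $0\leq\Psi'\leq2(\Psi_{j+1}-\Psi_{j})$. On $[2j+1,2j+2]$
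let $\Psi=\Psi_{j+1}$, while $R$ goes monotonically from $R_{j}$ to
$R_{j+1}$ with $|R'|\leq2$. By \eqref{constraints}, used for $j$ and
$j+1$, and by monotonicity,
\begin{equation}\label{profile}
\Psi R^{1-d}\leq h(z_{+}),\qquad\Psi'R^{2-d}\leq2m(z_{+}),\qquad
0\leq\Psi'\leq2\Psi .
\end{equation}

Take $\chi\in C^{\infty}_{0}(\{|y|<1\})$ with unit integral. Let $\xi$ be
a bounded smooth vector field on $\bR^{d-1}$ with $\Div\xi=\chi$. For
instance, let its first component be $\int_{-\infty}^{y^{1}}\chi\,dy^{1}$
and the others be zero. Define
$$
U=R^{1-d}\chi(y/R)\,\big(1,R'y/R\big),\qquad
V=\big(0,\Psi'R^{2-d}\xi(y/R)\big).
$$
Direct differentiation shows that $\Div U=0$ and
$$
\Div(\Psi U)=\Psi'R^{1-d}\chi(y/R)=\Div V .
$$
By \eqref{profile}, $|\Psi U|\leq Nh$ and $|V|\leq Nm$ with $N=N(d)$. So,
for a small $\varepsilon=\varepsilon(d)>0$, the fields
$$
\beta=\varepsilon(\Psi U-V),\qquad b=\varepsilon V/2
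$$
satisfy $\Div\beta=0$, $|\beta|\leq h$, and $2|b|\leq m$. If
$\Psi\equiv1$, then $b=0$.

\smallskip
\emph{Step 2. The function $\psi$.}
Define $F_{j}(y)$ as the minimum of $1$ and
$$
(2-|y|)_{+}\ \ (d=2),\qquad
\frac{(\ln(e/|y|))_{+}}{\ln(e/R_{j})}\ \ (d=3),\qquad
(2-|y|/R_{j})_{+}\ \ (d\geq4).
$$
Then $F_{j}=1$ for $|y|\leq R_{j}$ and
$\|F_{j}\|^{2}_{W^{1}_{2}(\bR^{d-1})}\leq N\kappa(R_{j}^{1-d})$. Let
$\eta_{j}(z)$ be the continuous function which equals $1$ on
$[2j-1,2j+2]$, vanishes outside $[2j-2,2j+3]$, and is affine on the two
remaining intervals. Set
$$
F=\max_{j\geq0}\eta_{j}(z)F_{j}(y),\qquad
\psi=\vartheta(z)\Psi^{-1/2}(z)F .
$$
Note that $F=1$ whenever $z\geq-1$ and $|y|\leq R(z)$. By \eqref{profile},
the function $\vartheta\Psi^{-1/2}$ and its derivative are bounded by
$N\Psi^{-1/2}$. Also $\Psi\geq\Psi_{j}/2$ on the support of $\eta_{j}$.
Hence
$$
\|\psi\|_{1}^{2}\leq N\sum_{j}\Psi_{j}^{-1}\kappa(R_{j}^{1-d})<\infty .
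$$

\smallskip
\emph{Step 3. Computing $S\psi$.}
We have $2b+\beta=\varepsilon\Psi U$, so that
$$
S\psi=\varepsilon\Psi U\cdot D\psi
+\tfrac12\varepsilon\Psi'R^{1-d}\chi(y/R)\,\psi .
$$
Both terms vanish outside the tube $\{|y|<R(z)\}$, and inside it
$\psi=\vartheta\Psi^{-1/2}$. The terms containing $\Psi'$ cancel. Since
$\Psi=1$ on the support of $\vartheta'$, we obtain
$$
S\psi=\varepsilon\vartheta'R^{1-d}\chi(y/R)\in C^{\infty}_{0},\qquad
(S\psi,\psi)=\varepsilon\int_{\bR}\vartheta\vartheta'\,dz=\varepsilon/2 .
$$

\smallskip
\emph{Step 4. The case $d=1$.}
Here $\sum_{j}1/m_{j}<\infty$. Put $\Psi_{0}=1$ and
$\Psi_{j+1}=(2\Psi_{j})\wedge m_{j}$. This sequence is nondecreasing, and
at each step it either doubles or becomes equal to $m_{j}$. Hence
$\sum_{j}1/\Psi_{j}<\infty$. Interpolating as in Step 1, we get a smooth
function $\Psi\leq m$ with $0\leq\Psi'\leq2\Psi$. Take $\beta=0$,
$b=\Psi/2$, and $\psi=\vartheta\Psi^{-1/2}$. Then $\psi\in W^{1}_{2}$,
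$S\psi=\vartheta'$, and $(S\psi,\psi)=1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Take $\beta$, $b$, and $\psi$ from Lemma \ref{jet} and put $\gb=b$.
Assumptions \ref{A1} and \ref{A3} hold with $\bar\gb=\bar b=0$ and
$\bar c=0$. Assumption \ref{A2} holds with $\hat c=0$ by
\eqref{principal}. For $v\in C^{\infty}_{0}$ we have
$$
Q^{\lambda}_{t}(v)=2(a^{ij}_{t}D_{j}v,D_{i}v)+2\lambda\|v\|^{2}
-\|\Lambda_{t}v\|^{2}.
$$
We use this formula to extend $Q^{\lambda}_{t}$ to a nonnegative quadratic
form on $W^{1}_{2}$, which is bounded uniformly in $(\omega,t)$. By
\eqref{energy} and weak lower semicontinuity, the solution constructed in
Lemma \ref{exist} for $\tau=T$ and $u_{0}=0$ satisfies
\begin{equation}\label{ineq}
E\int_{0}^{T}\big(\Phi_{t}(u_{t})-Q^{\lambda}_{t}(u_{t})\big)\,dt\geq0 .
\end{equation}

Now take a nonzero $\alpha\in C^{\infty}_{0}((0,T))$ and set
$v_{t}=\alpha(t)\psi$. Then $v$ solves \eqref{spde} with zero initial
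condition and the free terms
$$
f^{i}_{t}=-a^{ij}_{t}D_{j}v_{t},\qquad
f^{0}_{t}=\alpha'(t)\psi+\lambda v_{t}-\alpha(t)S\psi,\qquad
g^{k}_{t}=-\Lambda^{k}_{t}v_{t},
$$
all of which belong to $\bL_{2}(T)$. For these free terms
$$
\Phi_{t}(v_{t})-Q^{\lambda}_{t}(v_{t})
=(\alpha^{2})'(t)\|\psi\|^{2}-2\alpha^{2}(t)(S\psi,\psi).
$$
The integral of this function over $(0,T)$ is negative. So $v$ violates
\eqref{ineq} and differs from the solution $u$ of Lemma \ref{exist} with
the same data. The difference $u-v$ is the required solution.
\end{proof}

\begin{remark}\label{remE}
The same fields destroy uniqueness for \eqref{elliptic}. The solution
constructed in the proof of Corollary \ref{corE} (that part of the proof
does not use \eqref{test}) satisfies $Q^{\lambda}(u)\leq\Phi(u)$. On the
other hand, $\psi$ solves \eqref{elliptic} with $f^{i}=-a^{ij}D_{j}\psi$
and $f^{0}=\lambda\psi-S\psi$, and
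$\Phi(\psi)-Q^{\lambda}(\psi)=-2(S\psi,\psi)<0$.
\end{remark}

\begin{remark}\label{remT}
Let $d\geq2$ and $\int_{0}^{\infty}dr/h<\infty$. Then uniqueness fails for
some \emph{time dependent} $b$ with $\Div b_{t}=0$ and $|b_{t}|\leq h$,
where $\beta=\gb=0$, $c=0$, and $a,\sigma,\nu,\lambda,T$ are as in Theorem
\ref{thmB}. As in the local examples of \cite{AD}, the drift carries a
bump along with it.

Let $e$ be a unit vector. Let $X$ be a smooth divergence-free field
supported in $B_{2}$ and equal to $e$ on $B_{1}$, and put
$\varepsilon=1/\sup|X|$. For $t>0$ define $z_{t}\in\bR$ by
$$
\int_{z_{t}}^{\infty}\frac{dr}{h((r-2)_{+})}=\varepsilon t,
$$
and set $b_{t}(x)=-z_{t}'X(x-z_{t}e)$, $b_{0}=0$. Then $|b_{t}|\leq h$.
For a nonzero $\psi\in C^{\infty}_{0}(B_{1})$, the function
$\psi_{t}=\psi(\cdot-z_{t}e)$ satisfies
$\partial_{t}\psi_{t}=b_{t}\cdot D\psi_{t}$, and its support escapes to
infinity as $t\downarrow0$. Hence $v_{t}=(1-t/T)\psi_{t}$ solves
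\eqref{spde} with zero initial condition, with $f^{i}$ and $g$ defined as
in the proof of Theorem \ref{thmB}, and with
$f^{0}_{t}=\lambda v_{t}-\psi_{t}/T$. Inequality \eqref{ineq} holds for
the solution of Lemma \ref{exist} for the same reason as before, whereas
for $v$ its left-hand side equals $-\|\psi\|^{2}$.
\end{remark}

\end{document}
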